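\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,url,hyperref}
\usepackage[centering]{geometry}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\oQ}{\overline{\Q}}
\newcommand{\Gm}{\mathbb G_{\mathrm m}}
\newcommand{\cO}{\mathcal O}
\newcommand{\cM}{\mathcal M}
\newcommand{\cN}{\mathcal N}
\newcommand{\cP}{\mathcal P}
\newcommand{\cZ}{\mathcal Z}
\DeclareMathOperator{\Dehn}{Dehn}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\st}{st}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\Tang}{Tang}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Aut}{Aut}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{question}[theorem]{Question}
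\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\title{The number of pieces in Hilbert's third problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We bound the number of pieces in the Dehn--Sydler theorem. Two polyhedra of volume one with equal Dehn invariants, made of at most $N$ tetrahedra and of diameter at most $\kappa$, have a common dissection into at most $C(N)\kappa^c$ pieces. Moreover, for fixed $N$, scissors congruence is a semialgebraic relation. Both results rest on a theorem about tangencies between a subvariety of a torus and the algebraic subgroups, which we deduce from the recently announced proofs of the conjectures of Zilber--Pink and Vojta.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection{Scissors congruences and their size}
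Let $P\subset\R^3$ be a polyhedron, by which we mean a finite union of tetrahedra with disjoint interiors. We say that $P$ has \emph{complexity at most $N$} if $N$ tetrahedra suffice. A polyhedron with $N$ faces has complexity $O(N^3)$. Two polyhedra $P$ and $Q$ are \emph{scissors congruent} if, for some $M$, they can be cut into tetrahedra $P_1,\dots,P_M$ and $Q_1,\dots,Q_M$ with $P_j$ isometric to $Q_j$. We write $\sigma(P,Q)$ for the least such $M$.

Hilbert's third problem asked whether polyhedra of equal volume are always scissors congruent. Dehn \cite{Deh} showed that they are not, using the invariant
\[
\Dehn(P)=\sum_e \ell_e\otimes\theta_e\ \in\ \R\otimes_\Q(\R/\pi\Q).
\]
Here $e$ runs over the edges of the tetrahedra forming $P$, and $\ell_e$, $\theta_e$ are the length and the dihedral angle of $e$. Sydler \cite{Syd} proved that two polyhedra with the same volume and the same Dehn invariant are scissors congruent; see also \cite{Jes68}, \cite{DS}. These proofs leave open how many pieces are needed.

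\begin{question}\label{question}
For scissors congruent polyhedra $P$ and $Q$ of volume one, is $\sigma(P,Q)$ bounded in terms of their complexities and their diameters?
\end{question}

\begin{remark}
In the plane the least number of pieces was studied by Tarski \cite{Tar}, and the classical dissection of a polygon into a square gives a positive answer. See \cite{AAC} for hinged dissections. In space, Kreinovich \cite{Kre} showed that scissors congruence is decidable for polyhedra with algebraic vertices. We know of no earlier bound for $\sigma(P,Q)$ that is independent of the arithmetic of the vertices, even when $P$ is a tetrahedron and $Q$ is a cube.
\end{remark}

The difficulty in dimension three is Diophantine. Fix decompositions of $P$ and $Q$ into at most $N$ tetrahedra each, and list the $n\le 12N$ edges of all these tetrahedra. Let $\theta\in\R^n$ be the vector of dihedral angles. Let $\ell\in\R^n$ be the vector of lengths, counted positively for $P$ and negatively for $Q$.

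\begin{definition}\label{relation}
An \emph{angle relation} for $(P,Q)$ is a vector $a\in\Z^n$ with $a\cdot\theta\in2\pi\Z$. We call $\ell$ the \emph{length vector} of $(P,Q)$.
\end{definition}

The angle relations span the kernel of the map $\Q^n\to\R/\pi\Q$ given by $\theta$. Hence $\Dehn(P)=\Dehn(Q)$ if and only if $\ell$ lies in their real span. This is a countable union of algebraic conditions on the vertices. A positive answer to Question~\ref{question} forces the union to be finite once the diameters are bounded, since the condition $\sigma(P,Q)\le M$ is semialgebraic.

\subsection{Results}
Theorems~\ref{main}, \ref{semialgebraic} and \ref{tangency} below use, as black boxes, the Zilber--Pink conjecture for tori and Vojta's conjecture. Proofs of both appeared in December 2026 in the preprints \cite{OpZP} and \cite{OpV}. The exact statements we need are recalled in Section~\ref{finiteness}.

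Our main result answers Question~\ref{question}, with a bound that is polynomial in the diameter.

\begin{theorem}\label{main}
There are an absolute constant $c$ and, for each $N$, a constant $C(N)$ with the following property. Let $P$ and $Q$ be polyhedra of volume one, complexity at most $N$ and diameter at most $\kappa$. If $\Dehn(P)=\Dehn(Q)$, then
\[
\sigma(P,Q)\le C(N)\,\kappa^c .
\]
\end{theorem}

\begin{remark}
A power of $\kappa$ is necessary: the pieces of a unit cube have diameter at most $\sqrt3$, so $\gg\kappa^2$ of them are needed to form a $\kappa\times\kappa\times\kappa^{-2}$ box. Our proof gives no value for $C(N)$.
\end{remark}

The arithmetic half of the proof is the following statement, in which the diameter plays no role.

\begin{theorem}\label{semialgebraic}
For each $N$ there is a constant $B(N)$ with the following property. If $P$ and $Q$ are each decomposed into at most $N$ tetrahedra and $\Dehn(P)=\Dehn(Q)$, then their length vector lies in the real span of the angle relations of norm at most $B(N)$.

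In particular, the scissors congruent pairs of polyhedra of complexity at most $N$ form a semialgebraic set, defined over $\Q$, in the coordinates of the vertices.
\end{theorem}

\begin{remark}
Earlier finiteness results concern a single tetrahedron with Dehn invariant zero. Kedlaya, Kolpakov, Poonen and Rubinstein \cite{KKPR} classified the tetrahedra whose dihedral angles all lie in $\pi\Q$. At the other extreme Chentouf and Sun \cite{CS}, following a suggestion of Dill and Habegger, proved finiteness up to similarity when the angles span a five-dimensional subspace of $\R/\pi\Q$. Theorem~\ref{semialgebraic} has no condition on the angles and allows any number of tetrahedra.
\end{remark}

By Schl\"afli's formula, $\ell$ is conormal to the variety swept out by the points $(e^{i\theta_1},\dots,e^{i\theta_n})$. An equality of Dehn invariants is therefore a tangency between this variety and an algebraic subgroup of $\Gm^n$. We deduce Theorem~\ref{semialgebraic} from a general result on such tangencies.

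\begin{theorem}\label{tangency}
Let $V\subset G=\Gm^n$ be an irreducible subvariety defined over $\oQ$ and not contained in a proper algebraic subgroup. Let $\Tang(V)$ be the set of smooth points $p\in V(\C)$ that lie on some algebraic subgroup $S$ with $T_pV+T_pS\neq T_pG$. Then $\Tang(V)$ is not Zariski-dense in $V$.
\end{theorem}

\begin{remark}
For curves this is due to March\'e and Maurin \cite{MM} when $n=2$, and to Ballini, Capuano and Ottolini \cite{BCO} for all $n$. March\'e and Maurin point out that the question makes sense in greater generality. Like them, we bound first the degree and then the height of a tangency point. Theorem~\ref{tangency} contains Pink's form of the Zilber--Pink conjecture for tori, because a subgroup of codimension greater than $\dim V$ is never transverse to $V$.
\end{remark}

The geometric half of the proof does not depend on \cite{OpZP} or \cite{OpV}.

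\begin{theorem}\label{uniform}
For all $N$, $\kappa$ and $B$ there is a constant $M$ with the following property. Let $P$ and $Q$ have the same volume, at least one, and diameter at most $\kappa$, and let each be decomposed into at most $N$ tetrahedra. If their length vector lies in the real span of the angle relations of norm at most $B$, then $\sigma(P,Q)\le M$.
\end{theorem}

Sydler's theorem gives such a bound near a point of the parameter space whose coordinates are algebraically independent. It gives none near the other points, or where the tetrahedra degenerate. We handle these by proving the Dehn--Sydler theorem over the ring of bounded hyperreal numbers, using only relations that hold at generic points.

\section{Diophantine finiteness}\label{finiteness}
This section states the two outside results and derives a consequence of the second.

Let $G=\Gm^n$. We identify $\Z^n$ with the characters $p\mapsto p^a$ of $G$, and a vector $\ell\in\C^n$ with the invariant form $\sum\ell_j\,dp_j/p_j$. For a point or subvariety $Z$ of $G$, put
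\[
R(Z)=\{a\in\Z^n : p^a=1\text{ for all }p\in Z\},
\]
and let $R(Z)_\C\subset\C^n$ be its span. For a subgroup $\Lambda\subset\Z^n$, let $S_\Lambda\subset G$ be the common kernel of the characters in $\Lambda$. Every algebraic subgroup is of this form, and the invariant forms vanishing on $S_\Lambda$ are those of $\Lambda_\C$.

\begin{theorem}[Zilber--Pink for tori]\label{ZP}
Let $Z\subset G$ be an irreducible subvariety over $\oQ$. There is a closed subset $Z'\subsetneq Z$, defined over $\oQ$, such that for every subgroup $\Lambda\supset R(Z)$, every irreducible component of $Z\cap S_\Lambda$ not contained in $Z'$ has dimension at most $\dim Z-\rk(\Lambda/R(Z))$.
\end{theorem}

This was conjectured by Zilber \cite{Zil}. It is a special case of the Zilber--Pink conjecture for mixed Shimura varieties, proved in \cite{OpZP}. See \cite[Section 1]{DO} for the passage to semiabelian varieties and for the equivalent formulations. One takes for $Z'$ the union of the finitely many proper optimal subvarieties of $Z$.

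\begin{theorem}[Vojta's inequality]\label{Vojta}
Let $X$ be a smooth projective variety over a number field $k$, let $D$ be a simple normal crossings divisor and $L$ a big divisor on $X$. Fix a finite set of places of $k$ containing the archimedean ones, an integer $r$ and $\varepsilon>0$. There is a closed subset $X'\subsetneq X$ containing $D$ such that
\[
h_{K_X+D}(x)\le N^{(1)}(D,x)+d(x)+\varepsilon h_L(x)+O(1)
\]
for all $x\in (X\setminus X')(\oQ)$ with $[k(x):k]\le r$.
\end{theorem}

This is \cite[Conjecture 2.3]{Voj}, proved in \cite[Theorem A]{OpV}. Here $d(x)$ is the logarithmic discriminant of $k(x)$. The truncated counting function $N^{(1)}(D,x)$ is the sum of $\log\mathrm N\mathfrak p$ over the primes $\mathfrak p$ of $k(x)$, away from the chosen places, at which $x$ meets $D$ in a fixed integral model. Both are normalized by the degree, which will be immaterial.

\begin{definition}
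For $p\in G(\C)$, let $\mu(p)$ be the least norm of a nonzero vector of $\Z^n$ orthogonal to $R(p)$. If $p$ is torsion, put $\mu(p)=\infty$.
\end{definition}

\begin{proposition}\label{powers}
Let $V\subset G$ be a geometrically irreducible subvariety over a number field $k$, of positive dimension and with finite stabilizer. For every $r$ there is $\mu_0$ such that the points $p\in V(\oQ)$ with $[k(p):k]\le r$ and $\mu(p)\ge\mu_0$ are not Zariski-dense in $V$.
\end{proposition}

\begin{proof}
Implied constants may depend on $V$, $k$ and $r$. Write $h(p)=\sum h(p_j)$, where $h$ is the Weil height.

We first find generators of $k(p)$ of small height. Let $v_1,\dots,v_s$ be a Minkowski-reduced basis of the lattice $R(p)^\perp\cap\Z^n$. Then
\[
\Big\|\sum_{j\le s} t_jv_j\Big\|\gg\max_j|t_j|\,\|v_j\|\ge\mu(p)\max_j|t_j|\qquad(t_j\in\R).
\]
The lattice is saturated, so we can complete its basis to a basis $v_1,\dots,v_n$ of $\Z^n$. Let $a_1,\dots,a_n$ be the dual basis and $g_j=p^{a_j}$. The coordinates of $p$ are monomials in the $g_j$, so $k(p)=k(g_1,\dots,g_n)$. For $j>s$ a positive multiple of $a_j$ lies in $R(p)$, so $g_j$ is a root of unity. At every place $u$ we therefore have
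\[
(\log|p_1|_u,\dots,\log|p_n|_u)=\sum_{j\le s}\log|g_j|_u\cdot v_j .
\]
Taking norms and summing over the places gives
\begin{equation}\label{small}
\eta:=\sum_{j=1}^n h(g_j)\ll h(p)/\mu(p).
\end{equation}

A subvariety of a torus with finite stabilizer is of log general type \cite{Nog}, \cite{Abr}. Thus there are $X$ and $D$ as in Theorem~\ref{Vojta}, with $L=K_X+D$ big, and a proper birational morphism $\nu:X\setminus D\to V$. We discard a proper closed subset of $V$ so that $\nu$ is an isomorphism over the rest, and write $p=\nu(x)$. As $L$ is big, $h(p)\ll h_L(x)+1$ outside a proper closed subset. Theorem~\ref{Vojta} with $\varepsilon=1/2$ then gives, outside a proper closed subset,
\begin{equation}\label{height}
h(p)\ll N^{(1)}(D,x)+d(x)+1 .
\end{equation}

The morphism $X\setminus D\to G$ is proper, and it stays proper on integral models away from finitely many places, which we exclude from the count. Hence $x$ can meet $D$ at $\mathfrak p$ only if some coordinate of $p$, and so some $g_j$, is not a unit at $\mathfrak p$. This gives $N^{(1)}(D,x)\ll\eta+1$.

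Next, $k(p)$ has a primitive element over $\Q$ which is a combination, with bounded integer coefficients, of the $g_j$ and a fixed generator of $k$. Its height is $\ll\eta+1$, and the discriminant of $k(p)$ divides that of its minimal polynomial over $\Z$. So $d(x)\ll\eta+1$.

Now \eqref{small} and \eqref{height} give $h(p)\le C(1+h(p)/\mu(p))$ for a constant $C$. If $\mu(p)\ge 2C$, then $h(p)\le2C$, and Northcott's theorem leaves finitely many points.
\end{proof}

\section{Reduction to tangencies with algebraic subgroups}
Here we deduce Theorem~\ref{semialgebraic} from Theorem~\ref{tangency}. For a smooth point $p$ of a subvariety $V\subset G$, let $\cN_pV\subset\C^n$ be the space of invariant forms vanishing on $T_pV$. The smallest algebraic subgroup through $p$ is $S_{R(p)}$, so
\begin{equation}\label{tang}
p\in\Tang(V)\iff R(p)_\C\cap\cN_pV\neq0 .
\end{equation}
On $G\times\C^n$ consider the form and the subset
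\[
\lambda=\sum_j\ell_j\,\frac{dp_j}{p_j},\qquad
\Sigma=\{(p,\ell):\ell\in R(p)_\C\}=\bigcup_\Lambda S_\Lambda\times\Lambda_\C .
\]

\begin{definition}
An irreducible subvariety of $G\times\C^n$ is \emph{isotropic} if $\lambda$ vanishes on its smooth locus.
\end{definition}

Every irreducible subvariety $Y_1$ of an isotropic variety $Y$ is isotropic. Indeed, $\lambda$ pulls back to zero on a resolution of $Y$, some subvariety of the resolution dominates $Y_1$, and we conclude by generic smoothness.

\begin{proposition}\label{isotropic}
Let $Y\subset G\times\C^n$ be isotropic and defined over $\oQ$. Then $Y\cap\Sigma$ is contained in finitely many of the sets $S_\Lambda\times\Lambda_\C$.
\end{proposition}

\begin{proof}
Let $Y_1$ be an irreducible component of the Zariski closure of $Y\cap\Sigma$. It is isotropic and defined over $\oQ$, and $Y_1\cap\Sigma$ is dense in it. Let $V$ be the closure of its projection to $G$. We show that $Y_1\subset S_\Lambda\times\Lambda_\C$ for $\Lambda=R(V)$.

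Let $\zeta H$ be the smallest torsion translate of a subtorus that contains $V$. Then $\Lambda_\C$ is the space of forms vanishing on $\Lie H$, and $\zeta^{-1}V$ lies in no proper algebraic subgroup of $H$. Suppose that the restriction $\ell|_{\Lie H}$ is not identically zero on $Y_1$. There is then a dense open subset of $Y_1$ on which this restriction is nonzero, $p$ is a smooth point of $V$, and the projection to $V$ is smooth. On this subset isotropy gives $\ell\in\cN_pV$.

The groups $R(p)$ and $R(\zeta^{-1}p)$ have the same span. By \eqref{tang}, every point $(p,\ell)$ of $\Sigma$ in this open subset yields a tangency point $\zeta^{-1}p$ of the subvariety $\zeta^{-1}V$ of $H$. These points are dense, contradicting Theorem~\ref{tangency}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{semialgebraic}]
Fix the numbers of tetrahedra in $P$ and in $Q$, and let $x$ be the tuple of coordinates of their ordered vertices. We let $x$ vary in one of the finitely many connected components $U$ of the open set where all the tetrahedra are nondegenerate. Overlaps are allowed. Consider
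\[
\Phi:U\to G\times\C^n,\qquad x\mapsto\big((e^{i\theta_1},\dots,e^{i\theta_n}),\ell\big).
\]
The components of $\Phi$ are real analytic and algebraic over $\oQ(x)$. So $\Phi(U)$ lies in an irreducible variety $Y$ over $\oQ$ whose function field they generate, and this field embeds in a finite extension $K$ of $\oQ(x)$.

Schl\"afli's formula says that $\sum_e\ell_e\,d\theta_e=0$ for a varying Euclidean tetrahedron. Hence $\lambda$ maps to zero in $\Omega_{K/\oQ}$. In characteristic zero an extension of fields is injective on differentials, so $Y$ is isotropic.

We have $\Dehn(P)=\Dehn(Q)$ if and only if $\Phi(x)\in\Sigma$. By Proposition~\ref{isotropic}, this implies $\Phi(x)\in S_\Lambda\times\Lambda_\C$ with $\Lambda$ in a finite list. Then $\Lambda$ consists of angle relations, and the real vector $\ell$ lies in its real span. We take $B(N)$ large enough that every $\Lambda$ in these lists has a basis of vectors of norm at most $B(N)$.

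There are finitely many sets $A$ of integer vectors of norm at most $B(N)$. For each of them, the conditions ``$e^{ia\cdot\theta}=1$ for $a\in A$, and $\ell$ lies in the span of $A$'' are semialgebraic in $x$ over $\Q$. So are equality of volumes and disjointness of interiors. The last assertion follows from the theorems of Dehn and Sydler.
\end{proof}

\begin{remark}
The same proof shows that scissors congruence is semialgebraic for polytopes of bounded complexity in $\R^4$. Lengths are replaced by areas of two-dimensional faces, and Sydler's theorem by that of Jessen \cite{Jes72}.
\end{remark}

\section{Proof of Theorem~\ref{tangency}}

\begin{proof}[\unskip\nopunct]
We use induction on $n$. If $V$ is a point $p$, then $R(p)=0$ and $\Tang(V)$ is empty. This covers $n=0$. Assume $\dim V\ge1$, and let $k$ be a number field of definition of $V$.

\medskip
\noindent\textbf{Step 1: tangencies that come from a quotient.}
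For a subtorus $H\ne1$, let $\Tang_H(V)$ be the set of smooth points $p$ such that some nonzero $\ell\in R(p)_\C\cap\cN_pV$ vanishes on $\Lie H$. We claim that this set is not dense.

Let $\pi:G\to G/H$ be the quotient map and $V'$ the closure of $\pi(V)$. Then $V'$ lies in no proper algebraic subgroup. The character group of $G/H$ is $R(H)$, and $R(\pi(p))_\C=R(p)_\C\cap R(H)_\C$. On a dense open subset of $V$, the point $\pi(p)$ is smooth on $V'$ and $T_pV\to T_{\pi(p)}V'$ is onto. There $p\in\Tang_H(V)$ implies $\pi(p)\in\Tang(V')$, and the claim follows by induction.

If $V$ is invariant under a subtorus $H\neq1$, then $\Tang(V)=\Tang_H(V)$ and we are done. So we may assume that $V$ has finite stabilizer.

Suppose that $\Tang(V)$ is dense. There are countably many proper closed subsets of $V$ defined over $\oQ$. Choose points $p_i\in\Tang(V)$ such that each of these subsets contains $p_i$ for only finitely many $i$. Put $R_i=R(p_i)$ and choose $0\ne\ell_i\in(R_i)_\C\cap\cN_{p_i}V$. The set $\Tang_H(V)$ is stable under $\Aut(\C/k)$, so its closure is defined over $k$. Therefore
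\begin{equation}\label{star}
\text{for each subtorus $H\ne1$, we have $\ell_i|_{\Lie H}\neq0$ for all large $i$.}
\end{equation}

\medskip
\noindent\textbf{Step 2: bounding the degree.}
Let $\Xi_i$ be the orbit of $p_i$ under $\Aut(\C/k)$. It has $[k(p_i):k]$ elements if $p_i$ is algebraic, and is infinite otherwise. All its points have the same group of relations $R_i$. We claim that $|\Xi_i|$ is bounded along a subsequence. To prove this we apply Theorem~\ref{ZP} to many conjugates at once. Passing to powers is a standard way to extract uniformity from that statement; compare \cite{Zil}, \cite{Sto}.

Suppose that $|\Xi_i|\to\infty$. Fix a nonprincipal ultrafilter on the indices, to which ``almost all'' refers, and let $\Omega$ be the corresponding ultrapower of $\C$. Let $\Xi\subset V(\Omega)$ be the ultraproduct of the $\Xi_i$, and let $W\subset\Omega^n$ be that of the spaces $(R_i)_\C$. Conjugating the $\ell_i$ and using \eqref{star}, we see that
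\begin{equation}\label{starstar}
\text{for $q\in\Xi$, some $\ell\in W\cap\cN_qV$ is nonzero on $\Lie H$ for every subtorus $H\neq1$.}
\end{equation}

The set $\Xi$ is infinite. Its Zariski closure in $G_\Omega$ thus has an irreducible component $C$ of dimension $d\ge1$, and $\Xi\cap C$ is dense in $C$. Let $H\ne1$ be the subtorus generated by $C\cdot C^{-1}$. Let $w$ be the rank of the restriction map $W\to(\Lie H)^*$, and let $\rho$ be the rank of $W\to T_q^*C$ at a general point $q$ of $C$. The second map factors through the first. By \eqref{starstar}, applied to a general point of $\Xi\cap C$, the second map has a strictly larger kernel. Hence
\begin{equation}\label{rank}
\rho\le w-1 .
\end{equation}

The variety $C$ is defined over an algebraically closed subfield $K\subset\Omega$ of finite transcendence degree $t$ over $\oQ$. Fix $m>t$. The set $(\Xi\cap C)^m$ is an ultraproduct and is dense in $C^m$. Since $K$ is countable, countable saturation of ultraproducts gives a point $z\in(\Xi\cap C)^m$ which is generic on $C^m$ over $K$. Let $Z\subset G^m$ be the smallest subvariety over $\oQ$ containing $z$. Then
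\[
C^m\subset Z_\Omega,\qquad \dim Z\le t+md .
\]
If a character $(a_1,\dots,a_m)$ is trivial on $C^m$, then each $a_j$ is constant on $C$, hence trivial on $H$. So $R(Z)\subset R(H)^m$.

Represent $C$ by varieties $C_i\subset G_\C$, and $z$ by points $z_i\in(\Xi_i\cap C_i)^m$. Let $Z'\subset Z$ be given by Theorem~\ref{ZP}. For almost all $i$ the following hold:
\begin{enumerate}
\item $C_i$ is irreducible of dimension $d$, $C_i^m\subset Z$, and $z_i\notin Z'$;
\item the image of $R_i$ in $\Z^n/R(H)$ has rank $w$;
\item the differential of $C_i\to G/S_{R_i}$ has generic rank $\rho$.
\end{enumerate}
Fix such an $i$ and put $\Lambda=R(Z)+R_i^m$. By (2) and the inclusion $R(Z)\subset R(H)^m$, we have $\rk(\Lambda/R(Z))\ge mw$. By (3) the image of $C_i$ in $G/S_{R_i}$ has dimension $\rho$, so every component of the fiber $C_i\cap S_{R_i}$ has dimension at least $d-\rho$. Finally
\[
z_i\in(C_i\cap S_{R_i})^m\subset Z\cap S_\Lambda .
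\]
As $z_i\notin Z'$, Theorem~\ref{ZP} gives $m(d-\rho)\le t+md-mw$. Thus $m(w-\rho)\le t<m$, which contradicts \eqref{rank}. The claim is proved.

\medskip
\noindent\textbf{Step 3: conclusion.}
After passing to a subsequence, the $p_i$ are algebraic of bounded degree. They are still Zariski-dense in $V$, and so is every tail of the sequence. If a nonzero $v\in\Z^n$ is orthogonal to $R_i$, then $\ell_i$ vanishes on the one-dimensional subtorus with direction $v$. By \eqref{star}, a given $v$ has this property for only finitely many $i$. Hence $\mu(p_i)\to\infty$, contradicting Proposition~\ref{powers}.
\end{proof}

\section{Proof of Theorem~\ref{uniform}}

\subsection{Preliminaries}
Let $F$ be the ultrapower of $\R$ for a nonprincipal ultrafilter on $\mathbb N$. It is a real closed field, and the trigonometric functions extend to it. Let $\cO\subset F$ be the valuation ring of elements bounded by a real number, and let $\st:\cO\to\R$ be the standard part.

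A \emph{polyhedron over $\cO$} is a finite union of tetrahedra in $F^3$ with vertices in $\cO^3$ and disjoint interiors. It is the ultraproduct of a sequence of real polyhedra of bounded complexity lying in a fixed ball. We write $P\sim Q$ if $P$ and $Q$ can be cut into finitely many pairwise isometric tetrahedra. The equivalence classes form a commutative monoid under disjoint union, and $\cP$ denotes its group completion. As over $\R$, the volume and the Dehn invariant are additive, and define homomorphisms
\[
\vol:\cP\to\cO,\qquad \Dehn:\cP\to\cO\otimes_\Q(\cO/\pi\Q).
\]
The tensor product is the ordinary algebraic one.

\begin{proposition}\label{sydler}
Let $P$ and $Q$ be polyhedra over $\cO$ with the same volume and the same Dehn invariant. If $\st\vol P>0$, then $P\sim Q$.
\end{proposition}

Our proof follows the plan of Jessen's proof over $\R$ \cite{Jes68}, including the functional equations of \cite{JKT}. The link with Hochschild homology and K\"ahler differentials is developed in \cite{DS}. The new constraints are that every auxiliary piece must be bounded and that we cannot divide by infinitesimals. We begin with Zylev's cancellation argument \cite{Zyl}.

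\begin{lemma}\label{cancel}
If $[P]=[Q]$ in $\cP$ and $\st\vol P>0$, then $P\sim Q$.
\end{lemma}

\begin{proof}
First, if $\st\vol A<\st\vol A'$, then $A$ is equivalent to a polyhedron contained in $A'$. Indeed, only $O(\delta^{-2})$ cubes of a grid of real mesh $\delta$ meet the boundaries of $A$ and $A'$. So for small $\delta$ there are fewer cubes meeting $A$ than cubes contained in $A'$.

By hypothesis $P\sqcup S\sim Q\sqcup S$ for some $S$. We cut $S$ along a real grid and cancel one piece at a time, so we may assume $\vol S\le\frac13\vol P$. The polyhedron $X=P\sqcup S$ can also be cut as $Q'\sqcup S'$ with $Q'\sim Q$ and $S'\sim S$. Since $\vol(P\cap Q')\ge\frac23\vol P$, there is $S''\subset P\cap Q'$ with $S''\sim S$. Exchanging $S''$ with $S$ shows $P\sim X\setminus S''$. Exchanging it with $S'$ shows $Q'\sim X\setminus S''$.
\end{proof}

Let $\cZ\subset\cP$ be the subgroup generated by the triangular prisms over $\cO$, right or oblique. Their Dehn invariants vanish.

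\begin{lemma}\label{prisms}
The volume is injective on $\cZ$. The quotient $\cP/\cZ$ is an $\cO$-module in which positive scalars act by dilation, and $\Dehn$ is $\cO$-linear on it.
\end{lemma}

\begin{proof}
The class of a $1\times1\times v$ box is additive in $v$. For the first assertion it is therefore enough to show that every prism has the class of such a box.

Write the prism as $\Delta+[0,te]$, with $\Delta$ a triangle and $e$ a unit vector. Let $\Delta'$ be the projection of $\Delta$ to $e^\perp$. If $t$ exceeds the diameter of $\Delta$, one cut orthogonal to $e$ turns the prism into the right prism $\Delta'\times[0,t]$. Both classes are additive in $t$, so they agree for all $t>0$ in $\cO$. Taking its longest side as base, we cut $\Delta'$ into three pieces that form a rectangle.

An $x\times y$ rectangle has the same planar class as a $1\times xy$ rectangle. This is Euclid's Proposition I.43: the diagonal of $[0,1+x]\times[0,y+xy]$ passes through $(1,y)$, and the two rectangles are what remains of its two halves after congruent triangles are removed. All these figures are bounded. Using this twice gives the required box.

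For a tetrahedron $\Delta$ and $s,t>0$, the dilate $(s+t)\Delta$ is the union of translates of $s\Delta$ and $t\Delta$ and of two prisms. To see this, write it in affine coordinates as $\{s+t\ge u_1\ge u_2\ge u_3\ge0\}$ and sort its points by the number of $u_j$ exceeding $s$. This gives the module structure, and the linearity of $\Dehn$ is clear.
\end{proof}

\begin{definition}
Let $k_0\subset\R$ be a countable field. A tuple of elements of $\cO$ is \emph{generic over $k_0$} if their standard parts are positive and algebraically independent over $k_0$. It is \emph{generic} if it is generic over $\Q$. We put $I=\{a\in\cO:0<\st a<1\}$.
\end{definition}

An \emph{orthoscheme} with edges $(p,q,r)$ is the convex hull of a path of three mutually orthogonal segments of these lengths. For $a=\sin^2\alpha$ and $b=\sin^2\beta$ in $I$, with $\alpha$ and $\beta$ acute, let $T(a,b)\in\cP/\cZ$ be the class of the orthoscheme with edges $(\cot\alpha,\ \cot\alpha\cot\beta,\ \cot\beta)$. Clearly $T(a,b)=T(b,a)$. If $p,q,r$ are positive units, the orthoscheme with edges $(p,q,r)$ has class
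\begin{equation}\label{ortho}
\frac{pr}{q}\,T\Big(\frac{r^2}{q^2+r^2},\frac{p^2}{p^2+q^2}\Big).
\end{equation}

The orthoscheme defining $T(a,b)$ has three right dihedral angles. The others are $\alpha$, $\beta$ and $\pi/2-\gamma$, where $\sin^2\gamma=ab$, along edges of lengths $\cot\alpha$, $\cot\beta$ and $\cot\gamma$. With $E(\sin^2\alpha)=\cot\alpha\otimes\alpha$ we get
\begin{equation}\label{E}
\Dehn T(a,b)=E(a)+E(b)-E(ab),\qquad aE(a)+(1-a)E(1-a)=0 .
\end{equation}

\begin{lemma}\label{generators}
The classes $T(a,b)$, for generic $(a,b)\in I^2$, generate the $\cO$-module $\cP/\cZ$.
\end{lemma}

\begin{proof}
Let $\Delta$ be a tetrahedron over $\cO$ and $z\in\R^3$. A simplex is the signed sum of the cones over its facets from any point of its affine span. We use this in dimensions three, two and one, with $z$ and its orthogonal projections as cone points. It expresses $[\Delta]$ as a signed sum of $24$ orthoschemes, one for each flag consisting of a vertex $x$, an edge and a face.

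Let $(e_1,e_2,e_3)$ be an orthonormal basis of $F^3$ adapted to the flag. It lies in $\cO^3$, and the edges of the orthoscheme are $|\langle z-x,e_j\rangle|$. Their standard parts are, up to sign, the coordinates of $z$ in the real orthonormal frame $(\st x;\st e_1,\st e_2,\st e_3)$. Choose $z$ with coordinates algebraically independent over the field generated by these $24$ frames. Then each triple of edges is generic, and \eqref{ortho} applies.
\end{proof}

The next lemma is the only place in this section where Sydler's theorem is used.

\begin{lemma}\label{relations}
\begin{enumerate}
\item For generic $(a,b,c)\in I^3$,
\[T(a,b)+T(ab,c)=T(a,bc)+T(b,c).\]
\item For generic $(x,y,z)$ with sum $s$, the class
\[
U(x,y,z)=x\,T\Big(\frac{x+y}{s},\frac{x}{x+y}\Big)+y\,T\Big(\frac{x+y}{s},\frac{y}{x+y}\Big)
\]
is invariant under permutations of $x,y,z$.
\end{enumerate}
\end{lemma}

\begin{proof}
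Each identity compares two unions of orthoschemes that depend on a triple $u$ of parameters, semialgebraically over $\Q$. For all real values of $u$ the two sides have the same Dehn invariant. This follows from \eqref{E}, which in case (2) gives
\[
\Dehn U(x,y,z)=-xE(x/s)-yE(y/s)-zE(z/s).
\]
Add to each side a cube whose volume is that of the other side. By Sydler's theorem, at the real point $\st u$ the two sides are scissors congruent, say with $M$ pieces.

By the Tarski--Seidenberg theorem, the real parameters for which $M$ pieces suffice form a semialgebraic set defined over $\Q$. It contains $\st u$, whose coordinates are algebraically independent. So it contains a neighborhood of $\st u$, and hence almost all terms of a sequence representing $u$. The ultraproduct of the corresponding dissections is a scissors congruence over $\cO$. Cubes lie in $\cZ$, so the identity holds in $\cP/\cZ$.
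\end{proof}

We need to solve functional equations that are known only on generic tuples. In the next lemma $(\Gamma,\Gamma^+)$ is either the additive group $\cO$ with the elements of positive standard part, or the multiplicative group of positive units with the subset $I$. In both cases the law is written additively. A tuple is \emph{admissible} if it has entries in $\Gamma^+$ and is generic over a fixed countable field $k_0$.

\begin{lemma}\label{cochains}
Let $\cM$ be a $\Q$-vector space.
\begin{enumerate}
\item An $\cM$-valued function on admissible elements that is additive on admissible pairs extends uniquely to a homomorphism $\Gamma\to\cM$.
\item A multiadditive map $\Gamma^m\to\cM$ that vanishes on admissible tuples is zero.
\item Let $c$ be a symmetric $\cM$-valued function on admissible pairs with
\[c(x,y)+c(x+y,z)=c(x,y+z)+c(y,z)\]
on admissible triples. Then $c(x,y)=f(x)+f(y)-f(x+y)$ for some function $f$ on admissible elements.
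\end{enumerate}
\end{lemma}

\begin{proof}
Every element of $\Gamma$ is a difference of two elements of $\Gamma^+$, each generic over any prescribed countable field. Applying this to one variable after another gives (2).

For the rest we use the usual general position argument of group homology. In the homogeneous bar resolution of $\Gamma$, consider the simplices $(g_0,\dots,g_m)$ for which $(g_1-g_0,\dots,g_m-g_{m-1})$ is admissible. They span a subcomplex of free $\Z[\Gamma]$-modules. Any finite set of them can be coned off by appending a suitable real number $g$, transcendental over $k_0$ and all the standard parts involved. So this subcomplex is also a free resolution of $\Z$, and it computes $H^*(\Gamma,\cM)$.

In degree one this is (1). In degree two it shows that $c$ is, up to a coboundary, the restriction of a cocycle $\tilde c$ on $\Gamma$. The map $\tilde c(x,y)-\tilde c(y,x)$ is biadditive, so it vanishes by (2). Thus $\tilde c$ defines an abelian extension of $\Gamma$ by the divisible group $\cM$. This extension splits, which gives (3).
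\end{proof}

\begin{lemma}\label{split}
Let $\cM$ be an injective $\cO$-module. Let $b:\cO\times\cO\to\cM$ be symmetric and biadditive, and suppose that
\begin{equation}\label{hochschild}
x\,b(y,z)-b(xy,z)+b(x,yz)-z\,b(x,y)=0 .
\end{equation}
Then $b(x,y)=u(xy)-xu(y)-yu(x)$ for an additive map $u:\cO\to\cM$.
\end{lemma}

\begin{proof}
The product $(x,m)(y,m')=(xy,\ xm'+ym+b(x,y))$ makes $A=\cO\oplus\cM$ a commutative $\Q$-algebra with unit $(1,-b(1,1))$. We must find a section $x\mapsto(x,u(x))$ of the ring homomorphism $A\to\cO$.

Write $\cO=S/J$ with $S$ a polynomial algebra over $\Q$. By local uniformization \cite{Zar}, the valuation ring $\cO\supset\Q$ is a filtered union of smooth $\Q$-algebras. The first homology of the cotangent complex vanishes for smooth algebras and commutes with filtered unions. This means that $J/J^2\to\Omega_{S/\Q}\otimes_S\cO$ is injective.

Lift $S\to\cO$ to a homomorphism $\tau:S\to A$. It induces an $\cO$-linear map $J/J^2\to\cM$. As $\cM$ is injective, this map extends to $\Omega_{S/\Q}\otimes_S\cO$, that is, to a derivation $\delta:S\to\cM$. Then $\tau-\delta$ is a ring homomorphism that kills $J$, and it gives the section.
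\end{proof}

\subsection{The proof}

\begin{proof}[Proof of Proposition~\ref{sydler}]
By Lemmas~\ref{cancel} and \ref{prisms}, it suffices to show that $\Dehn$ is injective on $\cP/\cZ$. Embed $\cP/\cZ$ in an injective $\cO$-module $\cM$. We will factor this embedding through $\Dehn$.

\medskip
\noindent\textbf{Step 1.}
By Lemma~\ref{relations}(1) and Lemma~\ref{cochains}(3), there is an $\cM$-valued function $f$ on the generic elements of $I$ such that
\begin{equation}\label{f}
T(a,b)=f(a)+f(b)-f(ab)\qquad\text{for generic }(a,b)\in I^2 .
\end{equation}

\medskip
\noindent\textbf{Step 2.}
We show that $f$ can be chosen so that
\begin{equation}\label{complement}
af(a)+(1-a)f(1-a)=0\qquad\text{for generic }a\in I .
\end{equation}
For generic $(x,y)$ put
\[
c(x,y)=xf\Big(\frac x{x+y}\Big)+yf\Big(\frac y{x+y}\Big).
\]
For generic $(x,y,z)$ with sum $s$, equation \eqref{f} gives
\[
U(x,y,z)=c(x,y)+c(x+y,z)-xf(x/s)-yf(y/s)-zf(z/s).
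\]
By Lemma~\ref{relations}(2), the sum $c(x,y)+c(x+y,z)$ is symmetric in $x,y,z$. Lemma~\ref{cochains}(3), for the additive group, gives a function $g$ on generic elements with $c(x,y)=g(x)+g(y)-g(x+y)$.

For generic $(x,y)$ put $b(x,y)=g(xy)-xg(y)-yg(x)$. This is symmetric, and for generic $(x,y,y')$ we have
\[
b(x,y)+b(x,y')-b(x,y+y')=c(xy,xy')-x\,c(y,y')=0 .
\]
For generic $x$, Lemma~\ref{cochains}(1) over $\Q(\st x)$ extends $b(x,\cdot)$ to an element of $\Hom_\Z(\cO,\cM)$. This element is additive in $x$ on generic pairs $(x,x')$, by Lemma~\ref{cochains}(2) over $\Q(\st x,\st x')$. A second use of Lemma~\ref{cochains}(1) extends $b$ to a biadditive map on $\cO\times\cO$. Symmetry and \eqref{hochschild} hold on generic tuples by the definition of $b$, hence everywhere by Lemma~\ref{cochains}(2).

Let $u$ be given by Lemma~\ref{split}, and put $\chi(x)=(g(x)-u(x))/x$ for generic $x$. For generic $(x,y)$ we get $\chi(xy)=\chi(x)+\chi(y)$, and therefore
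\[
c(x,y)=x\chi(x)+y\chi(y)-(x+y)\chi(x+y)
=x\chi\Big(\frac x{x+y}\Big)+y\chi\Big(\frac y{x+y}\Big).
\]
Replacing $f$ by $f-\chi$ preserves \eqref{f} and makes $c$ zero. Every generic $a\in I$ is $x/(x+y)$ for some generic pair $(x,y)$, so \eqref{complement} follows.

\medskip
\noindent\textbf{Step 3.}
Call $\xi\in\cO$ an \emph{angle} if $0<\st\xi<\pi/2$. Genericity of angles will refer to their tangents. For a generic angle $\xi$ put $\varphi(\xi)=\tan\xi\cdot f(\sin^2\xi)$. By \eqref{complement},
\begin{equation}\label{right}
\varphi(\xi)+\varphi(\pi/2-\xi)=0 .
\end{equation}

Let $\xi_1,\xi_2,\xi_3$ be angles with sum $\pi/2$ and with $(\xi_1,\xi_2)$ generic. The numbers $t_j=\tan\xi_j$ satisfy $t_1t_2+t_2t_3+t_3t_1=1$. Cut the box with edges $\sqrt{t_2t_3}$, $\sqrt{t_1t_3}$, $\sqrt{t_1t_2}$ into the six orthoschemes around a long diagonal. They are congruent in pairs, and \eqref{ortho} gives
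\[
\sum_{j=1}^3 t_j\,T\Big(\frac{t_j}{t_j+t_k},\frac{t_j}{t_j+t_l}\Big)=0,\qquad\{j,k,l\}=\{1,2,3\}.
\]
In each term the two arguments determine $(t_1,t_2,t_3)$ algebraically, so they form a generic pair. Their product is $t_j^2/(1+t_j^2)=\sin^2\xi_j$. Expand by \eqref{f}. The six terms $t_jf(t_j/(t_j+t_k))$ cancel in pairs by \eqref{complement}, which leaves $\sum\varphi(\xi_j)=0$. With \eqref{right}, this says that
\begin{equation}\label{additive}
\varphi(\xi_1+\xi_2)=\varphi(\xi_1)+\varphi(\xi_2)
\end{equation}
for every generic pair of angles whose sum is an angle.

For an arbitrary angle $\eta$, choose an angle $\xi$, generic over $\Q(\st\tan\eta)$, such that $\eta+\xi$ is an angle. Put
\[
\psi(\eta)=\varphi(\eta+\xi)-\varphi(\xi).
\]
This does not depend on $\xi$. Indeed, any two choices can be compared with a third choice $\xi''$, of larger standard part and generic over all the previous data. One applies \eqref{additive} to the pairs $(\eta+\xi,\xi''-\xi)$ and $(\xi,\xi''-\xi)$.

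By \eqref{additive}, $\psi=\varphi$ on generic angles. If $\eta+\eta'$ is an angle, choose $\xi$ small and generic over both, and compute $\psi(\eta)$ with the auxiliary angle $\eta'+\xi$. This gives $\psi(\eta+\eta')=\psi(\eta)+\psi(\eta')$. Taking multiples and differences, we extend $\psi$ to a homomorphism $\cO\to\cM$. It vanishes on $\pi\Q$ by \eqref{right}.

\medskip
\noindent\textbf{Step 4.}
Define an $\cO$-linear map $\Psi:\cO\otimes_\Q(\cO/\pi\Q)\to\cM$ by $\Psi(\ell\otimes\theta)=\ell\,\psi(\theta)$. Then $\Psi(E(a))=f(a)$ for generic $a\in I$. By \eqref{E} and \eqref{f}, we have $\Psi(\Dehn T(a,b))=T(a,b)$ for generic $(a,b)$. By Lemma~\ref{generators}, $\Psi\circ\Dehn$ is the embedding of $\cP/\cZ$ in $\cM$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{uniform}]
Suppose that pairs $(P_i,Q_i)$ satisfy the hypotheses and $\sigma(P_i,Q_i)\to\infty$. Translate them into a fixed ball. Their ultraproducts $P$ and $Q$ are polyhedra over $\cO$ with $\vol P=\vol Q\ge1$. Let $\theta,\ell\in\cO^n$ be their angle and length vectors.

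The set $A$ of angle relations of norm at most $B$ is the same for almost all $i$. So are the bounded integers obtained by pairing its elements with the angle vectors and dividing by $2\pi$. Thus $a\cdot\theta\in2\pi\Z$ for $a\in A$, and $\ell$ lies in the $F$-span of $A$. The $\Q$-span of $A$ is a direct summand of $\Q^n$ and $\ell\in\cO^n$, so we can write $\ell=\sum_{a\in A}c_a\,a$ with $c_a\in\cO$. Hence
\[
\Dehn(P)-\Dehn(Q)=\sum_{a\in A}c_a\otimes(a\cdot\theta)=0 .
\]
By Proposition~\ref{sydler}, $P\sim Q$, say with $M$ pieces. This is a first-order property of the vertices. By \L o\'s's theorem $\sigma(P_i,Q_i)\le M$ for almost all $i$, a contradiction.
\end{proof}

\section{Proof of Theorem~\ref{main}}

\begin{proof}[\unskip\nopunct]
Theorems~\ref{semialgebraic} and \ref{uniform} together show the following.
\begin{enumerate}
\item[$(*)$] If two polyhedra have the same Dehn invariant and the same volume, at least one, then $\sigma$ is bounded in terms of their complexities and diameters.
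\end{enumerate}
It remains to make the bound polynomial in the diameter. Note that $\sigma(A,A'')\ll\sigma(A,A')\,\sigma(A',A'')$, because the intersection of two tetrahedra has bounded complexity. Implied constants are absolute unless indicated.

Rescale $P$ and $Q$ so that they have diameter at most $1$ and volume $v=\kappa^{-3}\le1$. Let $m=2^k$ be a power of two, to be chosen. We dissect the dilates $mP$ and $mQ$. Call a \emph{cell} a prism of diameter at most $2$ over a convex polygon with at most seven sides. Cells have Dehn invariant zero.

We claim that a triangular prism $\Delta+[0,w]$ of diameter at most an integer $L$ can be rearranged, with $O(L)$ pieces, into a union of unit cubes and $O(L^2)$ cells. If $\|w\|\le1$, cut $\Delta$ into $L^2$ triangles of diameter at most $1$. If $\|w\|>1$, cut the prism by planes orthogonal to $w$ at spacing $\|w\|$. Translating the $O(L)$ pieces by multiples of $w$ gives a right prism. A unit grid parallel to its axis cuts it into cubes and $O(L^2)$ cells.

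As in Lemma~\ref{prisms}, a tetrahedron is the union of two half-size copies of itself and two prisms. Iterating, we cut $mP$ into $m$ copies of $P$ and, for $1\le j\le k$, at most $2N\cdot2^{k-j}$ prisms of diameter at most $2^j$. By the claim, $mP$ can be rearranged into $m$ copies of $P$, some unit cubes, and
\[
O\Big(N\sum_{j\le k}2^{k-j}4^j\Big)=O(Nm^2)
\]
cells. Comparing volumes, the number of cubes is $m^3v-O(Nm^2)$. Let $m$ be the least power of two exceeding $C_0N\kappa^3$, with $C_0$ a large absolute constant. Then each cell and each copy of $P$ can be given a cube of its own.

By $(*)$, a cell together with its cube can be turned into a box with unit square base, using $O(1)$ pieces. Again by $(*)$, a copy of $P$ together with its cube can be turned into a copy of $Q$ and a cube, using $O_N(1)$ pieces. We stack all the boxes and cubes. This transforms $mP$ into $m$ copies of $Q$ and one box of dimensions $1\times1\times(m^3-m)v$. The same procedure transforms $mQ$ into the same polyhedron.

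We have passed from $mP$ to $mQ$ in an absolutely bounded number of stages, each using $O_N(m^3)$ tetrahedra. Since $m\ll N\kappa^3$, we obtain $\sigma(P,Q)=\sigma(mP,mQ)\le C(N)\kappa^c$ with $c$ absolute.
\end{proof}

\end{document}
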